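\documentclass[aps,amsmath,amssymb,twocolumn]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Strange matrix elements of the Skyrmion:\\ exact divergences and the failure of chiral counterterms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the three-flavor Skyrme model, strange quark matrix elements of the nucleon first arise at one loop, where Cherman and Cohen found a divergence in each kaon partial wave. We obtain the divergences of the complete mode sum in closed form, to all orders in the soliton field. The strange scalar charge and charge radius diverge quadratically. The scalar, electric and magnetic densities have regulator-independent logarithmic divergences for all values of the model parameters. We prove that no finite set of polynomial counterterms, of any order in derivatives, can cancel any of these three on the Skyrmion. The obstruction is a branch point at imaginary radius. The model nevertheless fixes each density up to two subtractions in the strange quark mass, and two is the minimum.
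\end{abstract}

\maketitle

Parity-violating electron scattering has placed tight limits on the strange form factors of the nucleon~\cite{exp}. Many estimates of these form factors, and of the strange scalar matrix element~\cite{DN}, come from collective quantization of chiral solitons such as the Skyrmion~\cite{Skyrme,ANW}. Building on work of Kaplan and Klebanov~\cite{KK}, Cherman and Cohen~\cite{CC} pointed out that such estimates keep one kaon mode and omit a continuum of the same order in $1/N_c$. They used the WKB approximation to find a logarithmic divergence in each partial wave of the scalar matrix element. From the absence of power counting they concluded that every strange observable needs an extra prescription.

How bad is the problem? A divergence in each partial wave does not determine the sum over partial waves, and it says nothing directly about the vector current. Nor does power counting exclude the possibility that a few counterterms suffice once the soliton's equation of motion is used.

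The closest earlier work concerns the Casimir energy~\cite{Mou,MW}, including its kaonic part~\cite{Wal,KP,SW}. There the summed phase shift behaves as $a_0p^3+a_1p+a_2/p$. The coefficients are known analytically for the sigma model, but with the Skyrme term they were extracted numerically; Meier and Walliser~\cite{MW} remarked that no heat kernel expansion was available for the operator involved. They recognized that counterterms of all chiral orders arise, and assumed the higher renormalized couplings to be small. The tool we use is the heat kernel of a field-dependent metric, which has been applied to Galileon theories in Refs.~\cite{HS,PN}.

For the Skyrme model at the first nonvanishing order in $1/N_c$, we show the following.
\begin{enumerate}
\item All the divergences can be found in closed form. For every static soliton the strange scalar charge diverges quadratically, with a strictly negative coefficient. For the nucleon, the scalar density also has a logarithmic divergence for all values of the parameters, including the chiral limit.\label{p1}
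\item The strange electric and magnetic densities likewise have logarithmic divergences for all values of the parameters. The strange charge radius diverges quadratically.\label{p2}
\item None of these three logarithmic divergences can be cancelled by finitely many polynomial counterterms. This is so even if cancellation is required only on the Skyrmion, at one value of $m_s$, and over one interval of momentum transfers.\label{p3}
\item The second derivative of each density with respect to $m_s$ is finite without any counterterm. The first derivative is not.\label{p4}
\end{enumerate}
Points \ref{p1}--\ref{p3} strengthen the negative conclusion of Ref.~\cite{CC}, and point \ref{p4} marks its limit.

As in Ref.~\cite{CC} we set $m_u=m_d=0$, but we keep $m_s$ arbitrary. With $L_\mu=U^\dagger\partial_\mu U$, the Euclidean Lagrangian is
\begin{align}
{\cal L}={}&-\frac{f_\pi^2}{4}\tr L_\mu L_\mu-\frac{1}{32e^2}\tr[L_\mu,L_\nu]^2\nonumber\\
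&-f_\pi^2B_0m_s(\mathrm{Re}\,U_{33}-1),\label{L}
\end{align}
plus $N_c$ times the Wess-Zumino-Witten (WZW) term~\cite{Witten}. Lengths are measured in units of $1/(2ef_\pi)$. Two parameters remain at one loop: the kaon mass $m$ in these units, with $m^2\propto B_0m_s$, and the WZW strength $\kappa$, with $|\kappa|=N_ce^2$. The sign of $\kappa$ will not matter.

Let $U_0$ be a classical solution lying in the isospin $SU(2)$. For the nucleon, $U_0=\exp(i\hat x\cdot\vec\tau f(r))$. With $s=\sin^2\!f/r^2$ and $d=f'^2$, the profile obeys
\be
(1+8s)r^2f''+2rf'=(1+4s-4d)\sin2f.\label{ode}
\ee
It decreases monotonically from $\pi$ to $0$, with $f\simeq C/r^2$ and $f'\simeq-2C/r^3$ at large $r$, where $C>0$~\cite{ANW,MT,BCR}. Magnetic densities are taken to first order in the angular velocity $\vec\Omega=O(1/N_c)$. To that order the rigidly rotating hedgehog is also a solution.

The classical strange densities vanish on $SU(2)$ fields and are quadratic in the departure from them. Hence neither pion loops nor $1/N_c$ shifts of the soliton contribute at leading order. The $\eta$ commutes with $U_0$, so its quadratic action is free and its loop cancels against the vacuum. Only the kaon loop is left.

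Write $U=U_0e^X$, with $X_{a3}=-X_{3a}^*=\sqrt8\,eK_a$ for $a=1,2$. Define
\begin{gather}
A_\mu=\tfrac12U_0^\dagger\partial_\mu U_0,\qquad D_\mu=\partial_\mu+A_\mu,\nonumber\\
F_{\mu\nu}=[D_\mu,D_\nu]=-[A_\mu,A_\nu],\qquad Y_\nu=D_\mu F_{\mu\nu},\nonumber\\
S_{\mu\nu}=-2\,\tr A_\mu A_\nu,\qquad
b_\mu=\frac{2}{3\pi^2}\epsilon_{\mu\nu\alpha\beta}A_\nu A_\alpha A_\beta.\nonumber
\end{gather}
Here $D$ acts on matrices by commutation, and $D_\mu A_\nu=D_\nu A_\mu$. The tensor $S$ is the strain, and $b_\mu$ is the baryon current times the unit matrix. Let $\sigma_1$ and $\sigma_2$ be the first two elementary symmetric functions of the eigenvalues of $S$, and put
\be
T=\sigma_1-S,\qquad G=1+T,\qquad J=\sqrt{\det G}.
\ee

With $\phi_\mu=(D_\mu+A_\mu)K$, the Skyrme term at second order is
\[
\phi_\mu^\dagger(T_{\mu\nu}+6F_{\mu\nu})\phi_\nu-4T_{\mu\nu}(\phi_\mu^\dagger A_\nu K-K^\dagger A_\nu\phi_\mu).
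\]
The terms with one derivative of $K$ cancel because $F_{\mu\nu}A_\nu=\frac12T_{\mu\nu}A_\nu$. Adding the other terms gives the Lagrangian of Callan and Klebanov~\cite{CK},
\begin{align}
{\cal L}_K={}&(D_\mu K)^\dagger(G_{\mu\nu}+6F_{\mu\nu})D_\nu K\nonumber\\
&+(m^2-\tfrac14\sigma_1-2\sigma_2)K^\dagger K\nonumber\\
&+\kappa b_\mu[K^\dagger D_\mu K-(D_\mu K)^\dagger K].\label{LK}
\end{align}
On the hedgehog, the temporal, radial and angular eigenvalues of $G$ are
\be
y=1+2s+d,\quad h=1+2s,\quad h_\perp=1+s+d,
\ee
so that $J^2=y\,h\,h_\perp^2$.

A source $v_\mu$ for the strange current replaces $D_\mu K$ by $(D_\mu+v_\mu)K$. It also produces one further term. The part of the gauged WZW action linear in $v$ is proportional to $\int v\wedge(L^3+R^3)_{33}$, where $L=U^\dagger{\rm d}U$ and $R={\rm d}U\,U^\dagger$~\cite{Witten}. At second order in $K$,
\begin{align}
(L^3+R^3)_{33}&\propto\sum_\pm[(D\pm A)K]^\dagger\wedge A\wedge(D\pm A)K\nonumber\\
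&=-4\left[K^\dagger A^3K-\tfrac12{\rm d}(K^\dagger A\wedge DK)\right].\nonumber
\end{align}
The first term in brackets must supply the coupling $2\kappa b_\mu v_\mu K^\dagger K$ that makes Eq.~(\ref{LK}) gauge invariant. This fixes the normalization. After an integration by parts, the second term becomes $-2K^\dagger n_\nu D_\nu K$, where
\be
n_\nu=\frac{\kappa}{3\pi^2}\,\epsilon_{\alpha\nu\rho\sigma}(\partial_\rho v_\sigma)A_\alpha.\label{n}
\ee

Now integrate the $6F$ term by parts, using $F_{\mu\nu}F_{\mu\nu}=-\sigma_2/2$. The first-order terms combine into $-2K^\dagger N_\nu(D_\nu+v_\nu)K$, with
\be
N_\nu=3Y_\nu-\kappa b_\nu+n_\nu,\qquad D_\nu N_\nu=0.
\ee
Completing the square, the fluctuation operator to first order in $v$ is
\begin{gather}
P=-\nabla_\mu G_{\mu\nu}\nabla_\nu+W+m^2,\label{P}\\
\nabla_\mu=D_\mu+v_\mu+G^{-1}_{\mu\nu}N_\nu,\nonumber\\
W=N_\mu G^{-1}_{\mu\nu}N_\nu-\tfrac14\sigma_1-\tfrac12\sigma_2-3F_{\mu\nu}v_{\mu\nu},\nonumber
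\end{gather}
where $v_{\mu\nu}=\partial_\mu v_\nu-\partial_\nu v_\mu$.

The tensor $G$ is positive and carries no isospin indices, so it defines a metric $g^{\mu\nu}=G_{\mu\nu}$, with $\sqrt g=1/J$. The operator $J^{1/2}PJ^{-1/2}$ is then of Laplace type, with potential $W+m^2+J^{-1/2}\Delta_gJ^{1/2}$. Here $\Delta_g$ is the scalar Laplacian of $g$. Denoting the curvature of $g$ by ${\cal R}$, set
\be
Q=\tfrac16{\cal R}-J^{-1/2}\Delta_gJ^{1/2}-W.\label{Q}
\ee
The standard heat kernel expansion~\cite{Gilkey,Vas} does not require self-adjointness, so it applies in the presence of the WZW term. It gives
\be
{\rm Tr}\,e^{-tP}\sim\int\frac{d^4x\;e^{-m^2t}}{16\pi^2t^2J}\,\tr\!\left(1+tQ+t^2Q_2+\cdots\right),\label{heat}
\ee
where
\[
Q_2=\frac{Q^2}{2}+\frac{{\cal F}_{\mu\nu}{\cal F}^{\mu\nu}}{12}
+\frac{{\cal R}_{\mu\nu\rho\sigma}{\cal R}^{\mu\nu\rho\sigma}-{\cal R}_{\mu\nu}{\cal R}^{\mu\nu}}{180}
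\]
and ${\cal F}_{\mu\nu}=[\nabla_\mu,\nabla_\nu]$. Indices are raised with $g$. The first two terms of the expansion also hold pointwise on the diagonal.

We regulate the effective action in proper time:
\be
\Gamma=-\int_{1/\Lambda^2}^\infty\frac{dt}{t}\,{\rm Tr}\,e^{-tP}.
\ee
This includes the discrete mode and the entire continuum, and the three terms displayed in Eq.~(\ref{heat}) give all of its divergences. As in Ref.~\cite{CC}, we take the soliton to be stable against kaon fluctuations~\cite{IKOR}. The Hermitian part of $P$ is then at least $m^2$, and the integral converges at large $t$ for $m>0$. The ultraviolet coefficients do not depend on stability. They are polynomials in $m^2$, and by their chiral limit we mean their value at $m=0$.

Up to constant factors, the strange scalar density is $\rho=\delta\Gamma/\delta m^2(x)$ with the vacuum value subtracted, and the strange current is $j_\mu=\delta\Gamma/\delta v_\mu$. Their Fourier transforms are the form factors.

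We begin with $\rho$. For any static $U_0$ and $v=0$, the matrix $Q$ is a multiple of the identity, and
\begin{gather}
\rho=\frac{1}{8\pi^2}\left(\alpha\Lambda^2+\beta\ln\Lambda^2\right)+O(1),\label{rho}\\
\alpha=\frac1J-1,\qquad \beta=\frac QJ-m^2\alpha.\nonumber
\end{gather}
Since $T\ge0$ and $T$ has trace $3\sigma_1$, we have $J>1$ wherever $\partial U_0\ne0$. Thus $\alpha<0$ at all such points. For a soliton with massless pions, $\alpha$ and $\beta$ are $O(r^{-6})$. The divergent part of the scalar charge is therefore
\be
\frac{1}{8\pi^2}\left[-C_1\Lambda^2+(C_0+C_1m^2-C_2\kappa^2)\ln\Lambda^2\right],\label{charge}
\ee
where
\begin{gather}
C_0=\int d^3x\,\frac{Q|_{\kappa=0}}{J},\qquad C_1=\int d^3x\left(1-\frac1J\right)>0,\nonumber\\
C_2=\int d^3x\,\frac{b_4^2}{yJ}.\nonumber
\end{gather}
Here $y=G_{44}=1+\sigma_1$. The logarithm in Eq.~(\ref{charge}) vanishes for at most one value of $m$ at each $\kappa$.

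Power divergences depend on the regulator. However, the sign found here also holds if one cuts off the frequencies in the mode sum of Ref.~\cite{CC}. The leading Weyl term is then
\[
2\int_{\omega<\Lambda}\frac{d^3k}{(2\pi)^3\,2y\omega}=\frac{\Lambda^2}{4\pi^2}\frac yJ,
\qquad y\omega^2=G_{ij}k_ik_j.
\]
Because $\det G_{ij}\ge1+2\sigma_1>y$, this lies below its vacuum value. The divergence is quadratic because the number of contributing channels grows like $\Lambda^2$.

For the hedgehog, $g$ has line element
\[
\frac{d\tau^2}{y}+\frac{dr^2}{h}+\frac{r^2}{h_\perp}(d\vartheta^2+\sin^2\!\vartheta\,d\varphi^2).
\]
The vector $Y_i$ is tangential. Its strength is $Y=(\cos f)''+s\cos f$, in the sense that $Y_iY_i=-Y^2/2r^2$. Thus
\be
W=\frac{\kappa^2b_4^2}{y}-\frac{d+2s}{4}-\frac{s(s+2d)}{2}-\frac{9Y^2}{2r^2h_\perp},
\ee
with $b_4=-f's/2\pi^2$. The geometric terms in Eq.~(\ref{Q}) are $O(r^{-8})$, and $J=1+\frac32\sigma_1+\cdots$. Since $\sigma_1\simeq6C^2/r^6$,
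\be
Q\simeq\frac{3C^2}{2r^6},\qquad \beta\simeq\left(\frac32+9m^2\right)\frac{C^2}{r^6}.\label{tailS}
\ee
So $\beta$ is nonzero for every $m\ge0$ and every $\kappa$, which proves point \ref{p1}. As a check, the term $\sigma_1/4$ in $Q$ contributes $m^2\sigma_1\ln\Lambda^2/32\pi^2$ to the effective Lagrangian. This reproduces the running of the Gasser-Leutwyler constant $L_4$, for which $\Gamma_4=1/8$~\cite{GL}.

We turn to the vector current. Its divergences are the terms of Eq.~(\ref{heat}) linear in $v$. To show that they are nonzero it is enough to find their tails. At large $r$, $A_\mu\simeq\frac i2\partial_\mu\vec\pi\cdot\vec\tau$ with $\Box\vec\pi\simeq0$. The leading terms are cubic in $\vec\pi$. Dropping total derivatives, they are
\begin{align}
\tr Q&\to-6\,\tr Y_\nu n_\nu,\nonumber\\
\tr Q_2&\to\tfrac13\tr F_{\mu\nu}D_\mu n_\nu-\tfrac23\kappa v_{\mu\nu}\partial_\mu b_\nu\nonumber\\
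&=-\tfrac13\tr Y_\nu n_\nu+\tfrac23\kappa v_\nu\Box b_\nu.\label{lin}
\end{align}
The second line comes from ${\cal F}^2$. The remaining cubic part of ${\cal F}^2$ has two more derivatives. The $Q^2$ term starts at fifth order, because $F_{\mu\nu}v_{\mu\nu}$ is traceless while the quadratic part of $Q$ at $v=0$ is a multiple of the identity.

To the same accuracy,
\begin{align}
Y_\nu&=\tfrac i2(\partial_\mu\vec\pi\times\partial_\mu\partial_\nu\vec\pi)\cdot\vec\tau,\nonumber\\
b_\nu&=\frac{\epsilon_{\nu\alpha\beta\rho}}{12\pi^2}\,\partial_\alpha\vec\pi\cdot(\partial_\beta\vec\pi\times\partial_\rho\vec\pi),\nonumber\\
\Box b_\nu&=\frac{\epsilon_{\nu\alpha\beta\rho}}{2\pi^2}\,\partial_\alpha\vec\pi\cdot(\partial_\mu\partial_\beta\vec\pi\times\partial_\mu\partial_\rho\vec\pi).\nonumber
\end{align}
Moving the derivative off $v$ in Eq.~(\ref{n}) then gives $\tr Y_\nu n_\nu\to\frac13\kappa v_\nu\Box b_\nu$. Hence the divergent part of the current at large $r$ is
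\be
j_\nu^{\rm div}\simeq\frac{\kappa\,\Box b_\nu}{16\pi^2}\left[2\Lambda^2-\left(\frac59+2m^2\right)\ln\Lambda^2\right].\label{tailV}
\ee
The term with coefficient $5/9$ is an instance of one-loop renormalization in the anomalous sector of chiral perturbation theory~\cite{anom}.

For the static hedgehog, $b_4\simeq C^3/\pi^2r^9$, so $\Box b_4\simeq72\,b_4/r^2$. For the rotating one, $\vec b\propto(\vec\Omega\times\vec x)\,b_4$, so $\Box\vec b\simeq54\,\vec b/r^2$. Both the electric and the magnetic logarithm are therefore nonzero for every $m\ge0$.

The charge radius requires more than the tail. Its divergence is obtained by setting $v_4=r^2$. The coefficient of $\Lambda^2-m^2\ln\Lambda^2$ is proportional to $\int d^3x\,J^{-1}\tr Y_iG^{-1}_{ij}n_j$. On the hedgehog, $\tr Y_iA_j=\pm\epsilon_{ijk}\hat x_kY\sin f/2r^2$, with a fixed sign set by the orientation. The coefficient is thus a nonzero multiple of
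\be
\kappa\int d^3x\,\frac{Y\sin f}{r\,h_\perp J}.\label{radius}
\ee

We claim that $Y<0$ for all $r>0$. Let $\xi=-rf'/\sin f>0$. Eliminating $f''$ with Eq.~(\ref{ode}) gives
\[
(1+8s)Y=-s\left[(1+\xi^2)\cos f+2\xi\right].
\]
This is negative for $f\le\pi/2$. For $f>\pi/2$ it is negative precisely when
\[
\xi_-<\xi<\xi_+,\qquad \xi_\pm=\frac{1\pm\sin f}{|\cos f|}.
\]
These inequalities hold near the origin, where $\xi=1+O(r^2)$. If $\xi=\xi_\pm$ at some point, Eq.~(\ref{ode}) gives $r\xi'/\xi=\mp3\sin f$ there. Since $\xi_+$ increases with $r$ and $\xi_-$ decreases, $\xi$ can never reach either bound from inside. This proves the claim.

The integral (\ref{radius}) is therefore nonzero. The radius diverges quadratically, and its logarithmic divergence vanishes for at most one $m$ at each $\kappa$. This completes point \ref{p2}.

Can counterterms remove these divergences? Call a counterterm polynomial if it is a polynomial in $U$, $U^\dagger$, the sources and their derivatives. This includes every operator of chiral perturbation theory, at every order. Its coefficient may depend in any way on $\Lambda$, $m$ and $\kappa$. At the order considered, it contributes its classical value on the soliton.

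Suppose a finite list of such operators, with densities $p_i$, renders one of the three strange densities finite. Any finite combination of point evaluations that annihilates the $p_i$ must annihilate the coefficients of $\Lambda^2$ and $\ln\Lambda^2$ separately. So the coefficient of $\ln\Lambda^2$ must lie in the span of the $p_i$. We rule this out by continuing in $r$ at fixed $\hat x$, using the following property of the Skyrmion.

\emph{The profile $f$ continues holomorphically from large real $r$ to a point $r_0\neq0$ on the imaginary axis at which $J^2$ has a zero of odd order.}

The first step is to show that the well-known formal expansion of $f$ in $z=1/r^2$ (see, e.g., Ref.~\cite{Manton}) converges. Put $f=z\psi$ and $\theta=z\,d/dz$. Equation (\ref{ode}) becomes
\[
\theta(2\theta+3)\psi=\Phi,\qquad\Phi=z^2\Phi_0(z,\psi,\theta\psi),
\]
where $\Phi_0$ is holomorphic near $(0,C,0)$. Since $\psi\to C$ and $\theta\psi\to0$ as $z\to0^+$, this is equivalent to
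\begin{align}
\theta\psi(z)&=\frac12\int_0^1\zeta^{1/2}\,\Phi(\zeta z)\,d\zeta,\nonumber\\
\psi(z)&=C+\frac13\int_0^1(1-\zeta^{3/2})\,\Phi(\zeta z)\,\frac{d\zeta}{\zeta}.\nonumber
\end{align}
For small $\delta$, these equations define a contraction on pairs $(\psi,\theta\psi)$ near $(C,0)$, with constant $O(\delta^2)$. This is true both for continuous functions on $[0,\delta]$ and for bounded holomorphic functions on $|z|<\delta$. The two fixed points agree on the real interval. Thus $f$ is holomorphic at $z=0$, with real coefficients.

Next, continue around a large circle to the imaginary axis and move inward. There $w=r^2$ is negative, $f$ is real, and $s\le0$ and $d\le0$. Equation (\ref{ode}) is a regular real equation in $w$ as long as $w<0$ and $1+8s>0$. Let $(-\infty,w_*)$ be the maximal interval on which the solution exists and satisfies these conditions. Define
\be
H=w\left[(1+8s)d-2s(1+2s)\right].
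\ee
Equation (\ref{ode}) implies
\be
\frac{dH}{dw}=4s^2-d\ge0.
\ee
Also $H\to0$ as $w\to-\infty$, and $d\ne0$ for large $|w|$. So $H$ is positive and nondecreasing. Its definition then gives
\be
(1+8s)|d|=\frac{H}{|w|}+2|s|(1+2s)\ge\frac{H}{|w|}.\label{ineq}
\ee

Suppose $|d|\le1$ on the whole interval. Fix $w_1<w_*$ and put $H_1=H(w_1)>0$. For $w>w_1$, Eq.~(\ref{ineq}) gives
\[
|w|\ge H_1,\qquad 1+8s\ge H_1/|w_1|.
\]
Moreover, $f$ and $df/dw$ stay bounded as $w\to w_*$. The solution then extends beyond $w_*$, which is a contradiction.

Hence $d<-1$ somewhere, and at that point $y=1+2s+d<0$. But $y$ is analytic on the interval and tends to $1$ as $w\to-\infty$. It therefore has a zero of odd order. At this zero $h>3/4$, while $h_\perp^2$ can vanish only to even order. The stated property follows from $J^2=y\,h\,h_\perp^2$.

By Eqs.~(\ref{P})--(\ref{heat}), each logarithmic coefficient has the form $Z/J$, apart from the constant $m^2$ in $\beta$. Here $Z$ is a polynomial in $U_0$, $U_0^\dagger$ and their derivatives, divided by a power of $\det G$. This is because $G^{-1}$, ${\cal R}$ and $\partial_\mu\ln J$ are all of that form. Thus $Z$ is meromorphic along the path to $r_0$, and any polynomial density $p$ is holomorphic along it. The same holds at first order in $\vec\Omega$, since time derivatives then act as rotation generators and $\det G$ is unchanged.

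If $Z/J=p$ for real $r$, then
\be
Z^2=p^2J^2
\ee
along the whole path. Unless $Z$ vanishes identically, the left side has even order at $r_0$ and the right side has odd order. But $Z$ does not vanish identically. In the scalar channel $Z=Q-m^2$, and $Q$ is nonconstant by Eq.~(\ref{tailS}). In the vector channels Eq.~(\ref{tailV}) applies. No polynomial density can therefore equal the divergence.

Cancellation on a single interval of momentum transfers $q$ is also impossible. The radial functions in $Z/J$ and $p$, with vacuum values subtracted, are holomorphic near $r=\infty$ and vanish there. In their Fourier transforms, the large-$r$ contour can be turned into the upper or lower half-plane for the terms in $e^{\pm iqr}$. The transforms are therefore analytic for $q>0$. Cancellation on an interval would imply cancellation for all $q>0$, and hence for all $r$. This proves point \ref{p3}.

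Nor can the required counterterm be built up order by order in the chiral expansion. Consider the part $m^2(1-1/J)$ of $\beta$ at the center of the soliton. There $d=s=a^2$, with $a=|f'(0)|$. Rescaling $S\to\lambda S$ to count chiral orders gives
\[
J^{-1}=(1+3a^2\lambda)^{-1/2}(1+2a^2\lambda)^{-3/2}.
\]
The series in $\lambda$ has radius of convergence $1/(3a^2)$. The published slope~\cite{BCR} is $a\approx1.00$ in our units, so the series diverges at the physical value $\lambda=1$. This remark is the only place where we use a numerical value of the profile.

It remains to identify what the model does predict. The mass enters $P$ only as an additive constant. Any one of the three densities can therefore be written as
\be
\varrho(m^2)=\int_{1/\Lambda^2}^\infty\frac{dt}{t}\,e^{-m^2t}u(t,\vec x),
\ee
with $u$ independent of $m$. By Eq.~(\ref{heat}), $u=u_{-1}/t+u_0+O(t)$. The coefficient of $\ln\Lambda^2$ is $u_0-m^2u_{-1}$, and $u_{-1}$ is nonzero in all three channels by Eqs.~(\ref{rho}) and (\ref{tailV}). So the first derivative of $\varrho$ with respect to $m^2$ still diverges. The second derivative,
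\be
\frac{\partial^2\varrho}{\partial(m^2)^2}=\int_0^\infty dt\,t\,e^{-m^2t}u(t,\vec x),\label{second}
\ee
converges absolutely for $m>0$ with no cutoff. In the scalar channel it is the vacuum-subtracted diagonal value of $2\,\tr P^{-3}$, whose kernel is continuous. The density at all $m>0$ is thus determined by its value and slope at one reference mass. This proves point \ref{p4}.

Equation (\ref{second}) also shows directly that the logarithms are not artifacts of the proper-time cutoff. At large $m$ it behaves as $u_{-1}/m^2+u_0/m^4+\cdots$. Both coefficients of the logarithm can therefore be read off from a quantity that needs no regulator.

We close with the scope of these results. They concern the Lagrangian (\ref{L}) with massless pions. We have not treated the axial current. Nor have we determined whether the divergence of the magnetic form factor happens to vanish at the single point $q=0$. Any one number, such as the scalar charge, can of course be renormalized with one adjustable constant; point \ref{p3} says that no finite number of constants does so for a form factor.

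The obstruction comes from the metric induced by the Skyrme term. If the soliton is stabilized by a term $b_\mu b_\mu$ alone, the second variation of $b_\mu$ is the divergence of an expression with one derivative of $K$. Then $G=1$, and the divergences of the kaon loop are polynomial. Point \ref{p3} therefore does not follow from non-renormalizability alone. In the Skyrme model, one can cancel the divergences with the non-polynomial operators in Eq.~(\ref{heat}), but their finite parts are new physical input. The Lagrangian itself fixes each strange density only up to a function linear in $m_s$.

\end{document}
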